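\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\def\bF{{\mathbb F}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\fm{{\mathfrak m}}
\def\fT{{\mathfrak T}}
\def\del{{\partial}}
\def\even{{\mathrm{even}}}
\def\odd{{\mathrm{odd}}}

\begin{document}

\title{$(1,1)$ L-space knots by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent {\bf Abstract.}
We give a short proof of the theorem of Greene, Lewallen, and Vafaee that coherent diagrams characterize the $(1,1)$ L-space knots in the three-sphere and lens spaces.
We deduce it, signs included, from the large surgery criterion and two elementary lemmas.
The structure theorem for the knot Floer homology of L-space knots is not needed.
\medskip


\section{Introduction.}

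A rational homology sphere $Y$ is called an {\em L-space} when $\widehat{HF}(Y,t) \cong \bZ$ for each of its $\mathrm{spin}^c$ structures $t$.
A knot in $Y$ is an {\em L-space knot} when some non-trivial surgery on it yields an L-space, and it is a {\em positive} or {\em negative} L-space knot when the surgery slope can be chosen with that sign.
Greene, Lewallen, and Vafaee discovered that for $(1,1)$ knots, one can decide these properties by looking at a Heegaard diagram \cite{GLV}.
Our purpose is to give a simpler proof of their result.

Let $Y$ be $S^3$ or a lens space.
A {\em $(1,1)$ knot} $K \subset Y$ is one presented by a {\em $(1,1)$ diagram}, that is, a doubly-pointed Heegaard diagram $D = (\Sigma,\alpha,\beta,z,w)$ in which $\Sigma$ is an oriented torus.
Here $|\alpha \cdot \beta| = |H_1(Y)| \ne 0$.
After an isotopy, we can assume that $D$ is {\em reduced}: no embedded bigon between $\alpha$ and $\beta$ misses both $z$ and $w$.

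\begin{defin}[\cite{GLV}]
\label{def:coherent}
Given orientations of $\alpha$ and $\beta$, call a bigon {\bf coherent} if its two sides form an oriented loop.
A reduced $(1,1)$ diagram is {\bf coherent} if some choice of orientations makes all of its embedded bigons coherent.
It is {\em positive coherent} if there is such a choice with $\alpha \cdot \beta > 0$, and {\em negative coherent} if there is one with $\alpha \cdot \beta < 0$.
\end{defin}

\noindent
A diagram without bigons is coherent of both signs.

\begin{thm}[{\cite[Theorem 1.2]{GLV}}]
\label{thm:main}
Let $D$ be a reduced $(1,1)$ diagram of a knot $K$ in $S^3$ or a lens space.
Then $K$ is a positive (respectively, negative) L-space knot if and only if $D$ is positive (respectively, negative) coherent.
In particular, $K$ is an L-space knot if and only if $D$ is coherent.
\end{thm}

The original proof starts from the structure theorem of Ozsv\'ath and Szab\'o \cite{OS05}, as extended in \cite{BBCW,RR}, which says that the knot Floer homology of an L-space knot is a sum of staircases.
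It matches the staircases with the diagram in three steps.
A computation with the Maslov and Alexander gradings excludes all other holomorphic disks; a normal form for $D$ identifies the bigon behind each step of the staircase; and this determines the order of the intersection points along lifts of $\alpha$ and $\beta$ \cite[Lemmas 2.3 and 2.4, Proposition 2.6]{GLV}.

We dispense with the structure theorem and with all three steps.
Orient the curves so that $\alpha \cdot \beta > 0$, and call an intersection point {\em even} if it is positive and {\em odd} if it is negative.
We show that each side of the positive case of Theorem \ref{thm:main} is equivalent to the condition
\begin{equation}
\label{eq:star}
\del x = 0 \quad \text{for every even point } x \in \alpha \cap \beta, \tag{$*$}
\end{equation}
where $\del$ is the differential of the full knot Floer complex.
For the L-space property, this follows from the large surgery criterion, which is also the starting point for the structure theorem, by a divisibility argument in a polynomial ring (Lemma \ref{lem:algebra}).
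For coherence, it follows by looking at the highest point of a bigon (Lemma \ref{lem:top}).

Both lemmas have antecedents.
The use of a highest point is taken from the proof of \cite[Theorem 1.2]{GLV}, where it serves to order the intersection points.
We apply it directly to every disk that the differential counts.
Lemma \ref{lem:algebra} is an elementary form of the principle that the complex of an L-space knot is a two-term free resolution of its homology.
That viewpoint appears in work of Borodzik, Liu, and Zemke \cite{BLZ}, and Chen, Zemke, and Zhou use it to reprove the structure theorem in $S^3$ \cite{CZZ}.
Our contribution is the direct proof of the lemma, and the observation that \eqref{eq:star} is all that Theorem \ref{thm:main} requires.

There is other work around Theorem \ref{thm:main}.
Lyu used branched surfaces to show that incoherent diagrams present persistently foliar knots, which strengthens one direction of it by a much longer argument \cite{Lyu}.
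Marian surveys the theorem in \cite{Marian}, and Nie used it to describe the $(1,1)$ L-space knots explicitly \cite{Nie}.
Binns and Zhou proved an analogue for almost L-space knots \cite{BZ}, and Lyu and Nie proved one for knots in $S^1 \times S^2$ \cite{LN}.

Subsection \ref{ss:surgery} recalls the large surgery criterion.
Subsection \ref{ss:complex} describes the complex of a $(1,1)$ diagram and proves Lemma \ref{lem:algebra}.
Subsection \ref{ss:coherence} proves Lemma \ref{lem:top} and Theorem \ref{thm:main}.


\section{Proof of the characterization.}

We quote two standard pieces of Floer theory, both of which also underlie \cite{GLV}: Theorem \ref{thm:large}, and the description \eqref{eq:count} of the differential in genus one.


\subsection{Large surgeries and L-space knots.}
\label{ss:surgery}

Let $K$ be an oriented knot in an L-space $Y$, and let $\mu$ be its meridian.
Orient any other slope $\sigma$ to run in the direction of $K$.
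The {\em sign} of $\sigma$ is that of its rational linking number with $K$.
If this number is zero, then the surgery $Y_\sigma$ is not a rational homology sphere.
Thus every non-trivial L-space slope is positive or negative.

A doubly-pointed Heegaard diagram $D$ of $K$ determines a chain complex $CFK(D)$, free over $\bZ[U,V]$ on the generators of the diagram \cite[\S 3]{OS11}.
Its differential is
\[
\del x = \sum_{y,\phi} \# \widehat{\mathcal M}(\phi) \, U^{n_w(\phi)} V^{n_z(\phi)} \, y,
\]
where $\phi$ runs over the classes of index one in $\pi_2(x,y)$.
The generators fall into classes $\fT_s$ indexed by $s \in \mathrm{Spin}^c(Y)$, and the complex splits accordingly.
Each summand carries an integer Alexander grading $a$, defined up to a shift and preserved by $\del$, in which $U$ and $V$ have degrees $-1$ and $+1$.
Hence
\[
CFK(D) / UV = \bigoplus_{s,\, k} A_{s,k},
\]
where $k \in \bZ$ is the Alexander grading.
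The complex $A_{s,k}$ has a $\bZ$-basis with one element for each $x \in \fT_s$, namely whichever of $U^{a(x)-k}x$ and $V^{k-a(x)}x$ has non-negative exponent.
These are the complexes usually written $\widehat{A}_\xi = C_\xi\{\max(i,j)=0\}$.

\begin{thm}[Large surgery criterion \cite{OS05,OS11,BBCW,RR}]
\label{thm:large}
The knot $K$ is a positive L-space knot if and only if $H_*(A_{s,k}) \cong \bZ$ for all $s$ and $k$.
\end{thm}

\noindent
We recall the usual derivation, to make clear that no structure theorem is involved.
Fix a framing $\sigma$.
The large surgery formula says that for $N \gg 0$, each group $\widehat{HF}(Y_{\sigma+N\mu},t)$ is one of the $H_*(A_{s,k})$, and that any given pair $(s,k)$ occurs once $N$ is large enough \cite[\S 4]{OS11}, \cite[\S 2.2]{RR}.
This gives the ``if'' direction.
Conversely, suppose that $\sigma$ is a positive framing and $Y_\sigma$ is an L-space.
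Then $|H_1(Y_{\sigma+\mu})| = |H_1(Y_\sigma)| + |H_1(Y)|$, so the exact triangle shows that $Y_{\sigma+\mu}$ is an L-space \cite[Proposition 2.1]{OS05}.
By induction, so is $Y_{\sigma+N\mu}$ for all $N \ge 0$, and the formula applies.
Lastly, surgery on $K$ along a slope that is not a framing is surgery along a framing of the same sign on $K \# O$, where $O$ is the core of a Heegaard solid torus in a lens space \cite[\S 2.4]{RR}.
By the K\"unneth formula, $K \# O$ has the same groups $H_*(A_{s,k})$ as $K$, with repetitions \cite[\S\S 5, 7]{OS11}.


\subsection{The complex of a $(1,1)$ diagram.}
\label{ss:complex}

From now on, $D$ is a reduced $(1,1)$ diagram, with curves oriented so that $\alpha \cdot \beta > 0$.
The two ways to do this differ by reversing both curves, so they give the same even points and the same coherent bigons.

An {\em immersed bigon} is an orientation-preserving immersion into $\Sigma$ of a disk with two corners, such that one side maps to $\alpha$, the other maps to $\beta$, and each corner fills one quadrant.
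It runs {\em from $x$ to $y$} if its boundary orientation traverses the $\alpha$ side from the corner $x$ to the corner $y$.
This is the convention of \cite{GLV}.
The two corners have opposite parity.
The directions in which the $\alpha$ side and the $\beta$ side leave $x$ form a positive basis, and the bigon is coherent precisely when just one of these two directions agrees with the orientation of its curve.
Therefore,
\begin{equation}
\label{eq:corner}
\text{an immersed bigon from $x$ to $y$ is coherent if and only if $x$ is odd.}
\end{equation}

The generators of $CFK(D)$ are the points of $\alpha \cap \beta$.
Since $\Sigma$ is a torus and $\alpha \cdot \beta \ne 0$, each set $\pi_2(x,y)$ has at most one element, so no terms of $\del$ cancel.
The holomorphic disks of index one are the immersed bigons; see \cite[\S 6]{OS04}, \cite{GMM}, and \cite[Theorem 12.1]{dSRS}.
Thus the coefficient of $y$ in $\del x$ is
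\begin{equation}
\label{eq:count}
\begin{cases}
\pm \, U^{n_w(B)} V^{n_z(B)} & \text{if an immersed bigon $B$ runs from $x$ to $y$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}
In particular, parity is a $\bZ/2$-grading of the complex, with $U$ and $V$ even.
We record three standard properties.

\begin{enumerate}
\item[(a)]
{\em The image of $\del$ lies in $(U,V) \cdot CFK(D)$.}
As $D$ is reduced, $\alpha$ and $\beta$ form no embedded bigon in $\Sigma \smallsetminus \{z,w\}$.
Hence their lifts to the universal cover of this surface meet pairwise at most once \cite[Lemma 1.8]{FM}, and no immersed bigon misses both basepoints.

\item[(b)]
{\em Over any field, setting $(U,V) = (1,0)$ or $(0,1)$ gives a complex with no odd homology.}
Either substitution gives $\widehat{CF}(Y)$.
Its homology has dimension $|H_1(Y)| = \alpha \cdot \beta$, which is also its Euler characteristic.

\item[(c)]
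{\em Each $A_{s,k}$ has Euler characteristic $1$.}
The points of $\fT_s$ correspond to the intersections of one lift of $\alpha$ with one lift of $\beta$ in $\bR^2$, and these lifts have intersection number $+1$.
\end{enumerate}

Our first lemma is pure algebra.
Its hypotheses are (a) and (b).

\begin{lem}
\label{lem:algebra}
Let $\bF$ be a field, let $\fm = (U,V) \subset \bF[U,V]$, and let $C = C_\even \oplus C_\odd$ be a finitely generated, free, $\bZ/2$-graded complex over $\bF[U,V]$.
Suppose that $\del C \subset \fm C$, and that setting $(U,V) = (1,0)$ or $(0,1)$ gives a complex with no odd homology.
Then
\[
H_\odd(C/UVC) = 0 \quad \iff \quad \del C_\even = 0.
\]
\end{lem}

\begin{proof}
Suppose that $H_\odd(C/UVC)=0$.
This means that an odd chain whose boundary is divisible by $UV$ has the form $\del f + UVg$, with $f$ even and $g$ odd.
Let $Z$ be the module of odd cycles in $C$, and take $e \in Z$.
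Then $e$ has this form, so it lies in $\fm C$, and we can write $e = Ub+Vc$ with $b$ and $c$ odd.
The chain $\del(Ub) = -\del(Vc)$ is divisible by both $U$ and $V$, hence by $UV$.
Therefore $Ub = \del f + UVg$ for some $f$ and $g$ as above, and
\[
U(b-Vg) = \del f, \qquad V(c+Ug) = e - \del f.
\]
The right sides are cycles and $C$ is torsion-free, so $b-Vg$ and $c+Ug$ belong to $Z$.
Adding the two equations gives $e \in \fm Z$.
Thus $Z = \fm Z$, and so $Z \subset \bigcap_n \fm^n C = 0$.
Since $\del C_\even \subset Z$, we conclude that $\del C_\even = 0$.

Conversely, suppose that $\del C_\even = 0$, and let $M(U,V)$ be the matrix of $\del : C_\odd \to C_\even$.
At $(U,V)=(1,0)$, the complex has no odd homology and no non-zero odd boundaries, so $M(1,0)$ is injective.
A non-zero maximal minor of $M(1,0)$ comes from one of $M(U,0)$, so $M(U,0)$ is injective over $\bF[U]$.
In other words, for odd $c$, if $V$ divides $\del c$, then $V$ divides $c$.
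The same holds for $U$ by symmetry, and hence for $UV$.
Thus $C/UVC$ has no non-zero odd cycles.
\end{proof}


\subsection{Coherence.}
\label{ss:coherence}

The differential counts immersed bigons, whereas Definition \ref{def:coherent} tests only embedded ones.
Our second lemma closes this gap.
An immersed bigon lies on one side of $\alpha$, left or right, all along its $\alpha$ side, and likewise for $\beta$.
It is coherent exactly when it lies to the left of both curves or to the right of both.

\begin{lem}
\label{lem:top}
If every embedded bigon in $D$ is coherent, then so is every immersed bigon.
\end{lem}

\begin{proof}
Identify $\Sigma$ with $\bR^2/\bZ^2$ so that the lifts of $\alpha$ are the horizontal lines of integer height.
Lift an immersed bigon $B$ to $\bR^2$ with its $\alpha$ side at height $0$.
Turning the plane through a half-turn if necessary, we may assume that $B$ lies locally above this side.

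Let $p$ be a highest point of $B$, and let $h > 0$ be its height.
An immersion is an open map on the interior of the disk, so $p$ lies in the interior of the $\beta$ side.
The curve $\beta$ is horizontal at $p$ and transverse to $\alpha$, so $h \notin \bZ$.
Follow the $\beta$ side from $p$ in each direction until it first reaches an integer height, as it must, since its ends have height $0$.
The resulting arc $r$ never rises above $h$, so both of its ends have height $\lfloor h \rfloor$.
Together with the segment between them, $r$ bounds a bigon $B'$ in the strip $\bR \times [\lfloor h \rfloor, h]$.
This bigon embeds in $\Sigma$: in the annulus obtained by cutting $\Sigma$ along $\alpha$, the image of $r$ is a simple arc with both ends on one boundary circle, and $B'$ is a lift of the disk that it cuts off.

Both $B$ and $B'$ lie locally above their $\alpha$ sides, and both lie below $\beta$ at $p$.
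Hence they lie on the same side of $\alpha$ and on the same side of $\beta$.
Since $B'$ is coherent, so is $B$.
\end{proof}

\noindent
The interior of $B'$ is disjoint from $\alpha$.
Thus it suffices to test coherence on such bigons, which are the ones cut off by the ``rainbow'' arcs of \cite{GLV}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $\alpha \cdot \beta > 0$, we claim that the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is a positive L-space knot;
\item[(ii)] $H_\odd(A_{s,k} \otimes \bF) = 0$ for all $s$, all $k$, and all fields $\bF$;
\item[(iii)] condition \eqref{eq:star} holds;
\item[(iv)] every immersed bigon is coherent;
\item[(v)] $D$ is positive coherent.
\end{enumerate}

By the universal coefficient theorem, $H_*(A_{s,k}) \cong \bZ$ if and only if $H_*(A_{s,k} \otimes \bF)$ has dimension one for every field $\bF$.
By (c), this dimension equals $1 + 2 \dim H_\odd(A_{s,k} \otimes \bF)$.
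Hence Theorem \ref{thm:large} gives (i) $\iff$ (ii).
By (a) and (b), Lemma \ref{lem:algebra} applies to $C = CFK(D) \otimes \bF$, and by \eqref{eq:count}, the vanishing of $\del x$ does not depend on the coefficients.
This gives (ii) $\iff$ (iii).
By \eqref{eq:count} again, (iii) says that no immersed bigon starts at an even point, which is (iv) by \eqref{eq:corner}.
Lemma \ref{lem:top} gives (iv) $\iff$ (v).
This proves the positive case.

Reversing the orientation of $\Sigma$ produces a reduced diagram of the same knot in $-Y$.
It changes the sign of $\alpha \cdot \beta$ and of every slope, and it does not affect which bigons are coherent.
The negative case therefore follows from the positive one.
Finally, every L-space knot and every coherent diagram has at least one sign, which gives the last assertion.
\end{proof}


\end{document}
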